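\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{float,algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{fact}{Fact}

\newcommand{\real}{\mathbb{R}}
\newcommand{\expec}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Adv}{Adv}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator*{\argmax}{argmax}

\title{Policy Gradient at a Universal Linear Rate in\\ Average-Reward Multichain MDPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

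\begin{abstract}
Known rates for policy gradient methods grow polynomially with a horizon, a mixing time, or a distribution mismatch coefficient, each of which can be exponential in the size of the MDP. We remove all three. Plain gradient ascent on softmax logits, with an annealed logarithmic barrier on the visitation measure, converges linearly in every communicating average-reward MDP, at a rate that depends only on the numbers of states and actions. With rare resets and one greedy step, it solves every multichain MDP: from the uniform policy, it finds an exactly optimal policy in a number of gradient steps polynomial in the input length. From an explicit balanced initial policy, it reaches accuracy $\epsilon$ in $\widetilde{\mathcal O}(|\cS|^4|\cA|^2)+\mathcal O(|\cS|^{5/2}|\cA|^{3/2}\log(1/\epsilon))$ steps, whatever the transition probabilities are. By contrast, natural policy gradient can take exponentially many steps for every constant step size.
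\end{abstract}

\section{Introduction}

Policy gradient methods improve a parametrized policy by following the gradient of its reward. Lee and Ryu \cite{leeryu} recently gave the first convergence analysis of such a method for average-reward multichain Markov decision processes (MDPs). Their $\alpha$-clipped policy mirror ascent converges to the best policy that plays every action with probability at least $\alpha$, at a rate governed by a ratio $C_\alpha$ of visitation measures.

Two gaps remain. Positive policies can all be far from optimal, and $C_\alpha$ can be exponential in the number of states, as it is on a chain where one action advances and the other returns to the start. The second gap is shared by the wider literature, whose bounds are polynomial in a mismatch coefficient, a mixing time, or the horizon $1/(1-\gamma)$. It has therefore been unclear whether any policy gradient method solves general MDPs in polynomially many steps.

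\paragraph{Contribution.}
We show that one does. Let $n=|\cS|$ and $m=|\cS||\cA|$. The method is Euclidean gradient ascent on the logits $\theta$ of a softmax policy, applied to
\[
F_\lambda(\theta)=\frac{J(\theta)}{\lambda}+\sum_{s,a}\log x^\theta(s,a),
\]
where $J$ is the average reward and $x^\theta$ is the stationary state-action distribution. The step size is $1/(10mn)$, and $\lambda$ is decreased whenever the gradient is small. Each gradient is an ordinary policy gradient, for the reward with the count-type bonus $\lambda/x^\theta(s,a)$.

\medskip
\noindent\textbf{Theorem~\ref{thm:multi}} (Multichain MDPs). \emph{Consider any finite MDP with rewards in $[0,1]$, and let $p$ be its smallest positive transition probability. Barrier policy gradient with resets returns a policy $\sigma$ with $J^\sigma(s)\ge J^\star(s)-\epsilon$ at every state after}
\begin{align*}
&\mathcal O\big(m^2n^2\log(1/p)+m^2n\log(m/\epsilon)\big)&&\text{\emph{gradient steps from the uniform policy,}}\\
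&\mathcal O\big(m^2n^2\log m+m^{3/2}n\log(1/\epsilon)\big)&&\text{\emph{gradient steps from the balanced policy.}}
\end{align*}
Here $J^\star$ is the optimum over all policies. The second bound contains no parameter of the MDP except its size. For discounted MDPs we obtain a bound that is logarithmic in $1/(1-\gamma)$ and holds even for a single start state (Corollary~\ref{cor:disc}). We know of no earlier policy gradient guarantee that is polynomial in the input length, either for average reward or for a discount factor that is part of the input.

The analysis has three parts.
\begin{itemize}
\item In the logits, the average reward of every multichain MDP is $n/2$-smooth, however slowly the MDP mixes (Theorem~\ref{thm:smooth}). The same argument controls $\log x^\theta$.
\item A point where $\nabla F_\lambda$ has no entry above $1$ is $m\lambda$-optimal, with no mismatch coefficient (Theorem~\ref{thm:stat}).
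\item A policy that visits every state-action pair as often as possible, up to a factor $(mn)^{2n}$, is found by $n$ rounds of widest-path computations (Theorem~\ref{thm:bal}).
\end{itemize}
Our results concern iteration complexity with exact or nearly exact gradients. We make no claim about sample complexity.

\subsection{Prior works}

\paragraph{Average-reward MDPs.}
Global convergence of policy gradient methods is known under ergodicity or mixing assumptions \cite{murthy,kumar,liwulan,arda}. The clipped method of \cite{leeryu} covers multichain MDPs, and \cite{lra} adapts it to a single trajectory in weakly communicating MDPs. Approximating a multichain problem by a discounted one goes back to Blackwell \cite{blackwell}; see \cite{zurek} for a quantitative form. We use this reduction at discount factors exponentially close to $1$, where existing policy gradient bounds are exponential.

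\paragraph{Policy gradient methods.}
For discounted MDPs, softmax policy gradient converges globally \cite{agarwal,mei} but may need exponential time \cite{li}. With a logarithmic barrier on the \emph{policy}, Agarwal et al.\ \cite{agarwal} obtain $\mathcal O(D^2m^2(1-\gamma)^{-6}\epsilon^{-2})$ steps, where $D$ is a mismatch coefficient. Theorem~\ref{thm:stat} is modeled on their stationarity argument. Natural policy gradient and policy mirror descent avoid $D$, but their bounds remain polynomial in $1/(1-\gamma)$ \cite{agarwal,xiao,johnson,julan}. Their large-step limit is policy iteration, which is exponential when the horizon is unbounded \cite{fearnley,zhongye}.

Regularizing the \emph{visitation measure} is an established idea. It appears in maximum-entropy exploration \cite{hazan}, in policy gradient for general utilities \cite{zhang}, and, with a logarithmic barrier, in online learning \cite{bias}. M\"uller and Mont\'ufar \cite{muller} study natural gradient flows in the Hessian geometry of such barriers. Bonuses inversely proportional to a count appear in \cite{kolter}.

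\paragraph{Linear programming and spanning trees.}
The function $F_\lambda$ is the classical barrier objective of the MDP linear program, and our schedule for $\lambda$ is that of short-step interior point methods \cite{renegar,roos}. Such methods are already polynomial for MDPs \cite{ye,graur}, and general linear programming was recently shown to be strongly polynomial (see \cite{splp} and its references). We do not compete with these solvers on running time. The new point is that softmax coordinates condition the barrier well enough for policy gradient steps to replace Newton steps. Our tool is the Markov chain tree theorem \cite{fw,anantharam}, whose use for multiplicative perturbation bounds is classical \cite{ocinneide,solan}. Max-balanced graphs were introduced in \cite{schneider}.

\subsection{Preliminaries and notations}

\paragraph{Average-reward MDP.}
An MDP $(\cS,\cA,P,r)$ has finite state and action sets with $|\cA|\ge2$, and rewards $r(s,a)\in[0,1]$. We write $j=(s,a)$ for a state-action pair and $s_j$ for its state. Operations on vectors are entrywise. A stationary policy $\pi$ has transition matrix $P^\pi$, reward vector $r^\pi$, and gain
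\[
J^\pi(s)=\lim_{H\to\infty}\frac1H\,\expec_\pi\Big[\sum_{h=0}^{H-1}r(s_h,a_h)\,\Big|\,s_0=s\Big].
\]
There is a relative value $V^\pi$ with $P^\pi J^\pi=J^\pi$ and $r^\pi+P^\pi V^\pi=J^\pi+V^\pi$. Some deterministic policy attains the optimal gain $J^\star(s)$ at all states simultaneously \cite[Chapters 8 and 9]{puterman}. Deterministic policies are denoted by $\sigma$. The softmax policy with logits $\theta\in\real^m$ is $\pi_\theta(a\mid s)\propto e^{\theta(s,a)}$.

\paragraph{Classification of MDPs.}
An MDP is \emph{communicating} if every state can be reached from every other under some policy. In this case $J^\star$ is constant and $P^{\pi_\theta}$ is irreducible. A \emph{weakly communicating} MDP has, in addition, states that are transient under every policy. Actions at those states do not affect the gain, so results for communicating MDPs apply after deleting them. \emph{Multichain} means that no assumption is made.

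\paragraph{Visitation measures.}
Let $\cX$ be the set of probability vectors $x\in\real^m$ with $\sum_ax(s,a)=\sum_jx_jP(s\mid j)$ for all $s$. In a communicating MDP, let $x^\theta\in\cX$ be the stationary state-action distribution of $\pi_\theta$, which is positive, and put
\[
J(\theta)=\ip{r}{x^\theta},\qquad \gap(\theta)=J^\star-J(\theta).
\]
A stationary distribution of an optimal policy gives $x^\star\in\cX$ with $\ip{r}{x^\star}=J^\star$. For a reward vector $f\in\real^m$, let $V$ be the relative value of $\pi_\theta$ under $f$, and define the advantage
\[
\Adv^\theta_f(j)=f_j-\ip{f}{x^\theta}+\sum_{s'}P(s'\mid j)V(s')-V(s_j).
\]

\paragraph{Resets.}
For $\delta\in(0,1)$ and a distribution $\mu$ on $\cS$, the \emph{reset MDP} $M_{\delta,\mu}$ has kernel $(1-\delta)P(\cdot\mid j)+\delta\mu$, restricted to the states reachable from the support of $\mu$. It is communicating. A policy $\pi$ has the unique stationary distribution $\delta\mu^\top(I-(1-\delta)P^\pi)^{-1}$ in it, so its gain there is
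\begin{equation}\label{eq:reset}
\ip{\mu}{U^\pi_\delta},\qquad U^\pi_\delta=\delta\,(I-(1-\delta)P^\pi)^{-1}r^\pi .
\end{equation}
This is the normalized discounted value for $\gamma=1-\delta$. Some deterministic policy attains $U^\star_\delta=\max_\pi U^\pi_\delta$ at all states \cite[Chapter 6]{puterman}.

\section{Spanning-tree theory of policy gradients}\label{sec:tree}

This section derives the two properties of $F_\lambda$ that drive the analysis: smoothness and near-optimality of stationary points. The MDP is communicating unless stated otherwise.

\subsection{Softmax policies as mixtures of deterministic policies}

For a nonnegative matrix $W$ on $\cS\times\cS$, let $\tau_s(W)$ be the sum, over spanning trees directed toward $s$, of the product of the entries of $W$ along the tree. For a deterministic policy $\sigma$, put $w_\sigma=\sum_s\tau_s(P^\sigma)$, and let $\Sigma=\{\sigma:w_\sigma>0\}$. Under $\sigma\in\Sigma$ some state is reachable from all others. Hence $\sigma$ has a unique stationary state-action distribution $x^\sigma$ and a constant gain $J^\sigma=\ip{r}{x^\sigma}\le J^\star$.

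\begin{lemma}[Gibbs representation]\label{lem:gibbs}
For every $\theta$,
\[
x^\theta=\sum_{\sigma\in\Sigma}\nu_\theta(\sigma)\,x^\sigma,\qquad\text{where}\quad
\nu_\theta(\sigma)\propto w_\sigma\exp\Big(\sum_s\theta(s,\sigma(s))\Big)
\]
is a probability distribution on $\Sigma$.
\end{lemma}

It is well known that $x^\theta$ is a mixture of the $x^\sigma$. What we need is that the mixing weights form an exponential family in $\theta$, with the transition probabilities appearing only in the base measure $w$.

\subsection{Smoothness of $J^\pi$}

For a direction $u\in\real^m$, define
\[
\omega(u)=\sum_s\Big(\max_au(s,a)-\min_au(s,a)\Big)\le\sqrt{2n}\,\|u\|_2 .
\]

\begin{lemma}\label{lem:deriv}
Let $f\colon\Sigma\to[0,\infty)$, $\varphi(\xi)=\sum_\sigma\nu_{\theta+\xi u}(\sigma)f(\sigma)$, and $\omega=\omega(u)$. Then
\[
|\varphi'|\le\omega\varphi,\qquad|\varphi''|\le\omega^2\varphi .
\]
If $f\not\equiv0$, then $|(\log\varphi)''|\le\omega^2/4$. If $f\le1$, then $|\varphi''|\le\omega^2/4$.
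\end{lemma}

By Lemma~\ref{lem:gibbs}, this applies to $x^\theta_j$, to $J(\theta)$, and to $\gap(\theta)$. The last case matters because it bounds the curvature of $J$ by the current gap.

\begin{theorem}[Universal smoothness]\label{thm:smooth}
Consider a multichain MDP and any initial distribution $\mu$. The function $\theta\mapsto\ip{\mu}{J^{\pi_\theta}}$ has an $(n/2)$-Lipschitz gradient in the Euclidean norm.
\end{theorem}

The discontinuity of the multichain gain at the boundary of the policy simplex thus causes no loss of smoothness in the logits.

\subsection{Visitation barrier}

Recall that $F_\lambda(\theta)=J(\theta)/\lambda+\sum_j\log x^\theta_j$.

\begin{lemma}[Barrier policy gradient]\label{lem:grad}
Let $x=x^\theta$, $f=r+\lambda/x$, and $z=\lambda/x-\Adv^\theta_f$. Then
\[
\nabla F_\lambda(\theta)=\frac{x\,\Adv^\theta_f}{\lambda}=\one-\frac{xz}{\lambda},
\qquad\text{and}\qquad
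\ip{x'}{z}=J(\theta)+m\lambda-\ip{r}{x'}\quad\text{for all }x'\in\cX.
\]
\end{lemma}

A gradient therefore costs one stationary distribution and one policy evaluation. It also contains a candidate dual solution $z$.

\begin{theorem}[Stationarity implies optimality]\label{thm:stat}
If every entry of $\nabla F_\lambda(\theta)$ is at most $1$, then $J^\star-J(\theta)\le m\lambda$.
\end{theorem}
\begin{proof}
The hypothesis says that $z\ge0$. Take $x'=x^\star$ in Lemma~\ref{lem:grad}.
\end{proof}

\section{Convergence of barrier policy gradient}\label{sec:conv}

We now follow the maximizers of $F_\lambda$ as $\lambda\to0$. Throughout this section the MDP is communicating and no discounting is used, except in Corollary~\ref{cor:disc}.

\subsection{Barrier policy gradient}

\begin{algorithm}[H]
\caption{Barrier policy gradient}\label{alg:bpg}
\begin{algorithmic}
\STATE \textbf{Input:} $\theta_0\in\real^m$. Set $\eta=1/(10mn)$, $\beta=1/(8\sqrt m)$, $\lambda_0=1$.
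\FOR{$t=0,1,\dots$}
\STATE Obtain $G_t$ with $\|G_t-\nabla F_{\lambda_t}(\theta_t)\|_2\le1/20$
\IF{$\|G_t\|_2>1/5$}
\STATE $\theta_{t+1}=\theta_t+\eta G_t$, \quad $\lambda_{t+1}=\lambda_t$ \hfill(ascent step)
\ELSE
\STATE $\theta_{t+1}=\theta_t$, \quad $\lambda_{t+1}=\lambda_t/(1+\beta)$ \hfill(annealing step)
\ENDIF
\ENDFOR
\end{algorithmic}
\end{algorithm}

The algorithm uses no clipping, line search, or preconditioner, and its constants depend only on $m$ and $n$. Because of the scaling of $F_\lambda$, the effective step size on $J$ is $\eta/\lambda_t$, and the permitted error in $\nabla J$ is of order $\lambda_t$. The gradient errors may be adversarial.

\subsection{Linear convergence with constant step size}

The first lemma gives a fixed amount of progress per ascent step. The second shows that little progress is available after an annealing step.

\begin{lemma}\label{lem:ascent}
Suppose that $\gap(\theta)\le2m\lambda$, $\|G-\nabla F_\lambda(\theta)\|_2\le1/20$, and $\|G\|_2>1/5$. Then
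\[
F_\lambda(\theta+\eta G)\ge F_\lambda(\theta)+\eta/100 .
\]
\end{lemma}

\begin{lemma}\label{lem:anneal}
Suppose that $\|\nabla F_\lambda(\theta)\|_2\le1/4$, and let $\lambda'=\lambda/(1+\beta)$. Every $\theta'$ with $F_{\lambda'}(\theta')\ge F_{\lambda'}(\theta)$ satisfies
\[
F_{\lambda'}(\theta')\le F_{\lambda'}(\theta)+1/4\qquad\text{and}\qquad\gap(\theta')\le2m\lambda'.
\]
\end{lemma}

The initial policy enters only through its \emph{coverage deficit}
\[
\Gamma(\theta_0)=\sum_j\log\frac{\sup_\theta x^\theta_j}{x^{\theta_0}_j},
\]
a sum of \emph{logarithms} of mismatch ratios.

\begin{theorem}[Universal linear rate]\label{thm:main}
Consider a communicating MDP, and let $t_0=1000\,mn\,(1+\Gamma(\theta_0))$. For every $t\ge0$, Algorithm~\ref{alg:bpg} satisfies
\[
J^\star-J(\theta_t)\le2m\lambda_t,\qquad
\lambda_t\le\exp\Big(-\frac{t-t_0}{2300\,m^{3/2}n}\Big).
\]
\end{theorem}

The guarantee holds at every iterate. Since $\lambda_t$ is known to the algorithm, it also provides a stopping rule.

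\subsection{Uniform initialization}

\begin{lemma}\label{lem:unif}
The uniform policy $\theta_0=0$ has the following coverage deficits.
\begin{enumerate}
\item[(i)] In any communicating MDP, $\Gamma(0)\le mn\log(m/p)$.
\item[(ii)] In any reset MDP $M_{\delta,\mu}$, $\Gamma(0)\le mn\log(m/\delta)$.
\item[(iii)] In $M_{\delta,\mu}$ with uniform $\mu$, $\Gamma(0)\le m\log(m/\delta)$.
\end{enumerate}
\end{lemma}

\begin{corollary}[Discounted MDPs]\label{cor:disc}
Let $\gamma,\epsilon\in(0,1)$, and let $\mu$ be any initial distribution, possibly a single state. Run Algorithm~\ref{alg:bpg} on $M_{1-\gamma,\mu}$ from the uniform policy. After
\[
\mathcal O\Big(m^2n^2\log\frac{m}{1-\gamma}+m^{3/2}n\log\frac1\epsilon\Big)
\]
steps, the normalized discounted value of every iterate under $\mu$ is within $\epsilon$ of optimal.
\end{corollary}
\begin{proof}
Combine \eqref{eq:reset}, Theorem~\ref{thm:main}, and Lemma~\ref{lem:unif}(ii).
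\end{proof}

The dependence on $p$ in (i) cannot be avoided by a method that starts at the uniform policy and moves each logit by $\mathcal O(1)$ per step. Take a state with reward $1$ where one may stay or leave, and a state with reward $0$ that returns to the first with probability $p$. If $q$ is the probability of leaving, the gain is $p/(p+q)$. Gain $1/2$ thus requires a logit difference of at least $\log((1-p)/p)$. To remove $p$, we change the starting point.

\subsection{Balanced initialization}

Form a directed multigraph on $\cS$ with an \emph{edge} $(j,t)$ from $s_j$ to $t$ whenever $t\ne s_j$ and $P(t\mid j)>0$. A vector $y\in\real^m_{\ge0}$ gives this edge the \emph{weight} $y_jP(t\mid j)$. Let $b_y(t,s)$ be the maximum, over paths from $t$ to $s$, of the smallest weight on the path. Define
\[
\cB(y)_j=\min\Big\{y_j,\ \min_{t:\ (j,t)\text{ is an edge}}\frac{b_y(t,s_j)}{P(t\mid j)}\Big\}.
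\]
In words, $\cB$ lowers $y_j$ until each flow leaving through $j$ can return along some path. We call $y$ \emph{balanced} if $\cB(y)=y$, that is, if every edge lies on a cycle on which its weight is smallest.

\begin{algorithm}[H]
\caption{Balanced initialization}\label{alg:bal}
\begin{algorithmic}
\STATE $y=\one$
\FOR{$k=1,\dots,n$}
\STATE $y\gets\cB(y)$
\ENDFOR
\STATE \textbf{Output:} $\theta_{\rm bal}=\log y$
\end{algorithmic}
\end{algorithm}

This step reads the transition probabilities. With the Floyd--Warshall algorithm for $b_y$, computing $y$ takes $\mathcal O(n^4+mn^2)$ arithmetic operations.

\begin{theorem}\label{thm:bal}
In every communicating MDP, $x^\theta\le(mn)^{2n}\,x^{\theta_{\rm bal}}$ for all $\theta$. Hence $\Gamma(\theta_{\rm bal})\le4mn\log m$, and Algorithm~\ref{alg:bpg} started at $\theta_{\rm bal}$ is $\epsilon$-optimal after $\mathcal O(m^2n^2\log m+m^{3/2}n\log(1/\epsilon))$ steps.
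\end{theorem}

\subsection{Comparison with natural policy gradient}

Natural policy gradient is the update $\theta_{t+1}=\theta_t+\eta_t\Adv^{\theta_t}_r$, which is policy mirror ascent with the KL divergence and no clipping. Under discounting, constant steps give it a dimension-free rate \cite{agarwal}. Under average reward they do not give even a polynomial one.

\begin{theorem}\label{thm:npg}
For every $k\ge3$ there is a communicating MDP with $2k+2$ states, two actions, and deterministic transitions with the following property. For all step sizes with $0<\eta_t\le\eta_0$, natural policy gradient from $\theta_0=0$ has $J^\star-J(\theta_t)\ge1/3$ for all $t\le2^k/6$.
\end{theorem}

On these instances $p=1$, so Algorithm~\ref{alg:bpg} from the same initial policy needs only polynomially many steps. Theorem~\ref{thm:npg} does not cover clipping or growing step sizes.

\section{Optimal policies in multichain MDPs}\label{sec:multi}

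We now drop the communicating assumption and compete with all policies, at every state.

\subsection{Why gradients at positive policies are not enough}

Consider two states $s_0,s_1$. State $s_1$ is absorbing with reward $1/2$. At $s_0$, one action stays with reward $c\in\{0,1\}$, and the other moves to $s_1$ with reward $1/2$. Every positive policy has gain $1/2$ for both values of $c$, so the gain and its derivatives on positive policies do not reveal $c$. Yet for $c=1$ the agent must never leave $s_0$, and for $c=0$ it must leave. Every stationary policy loses $1/2$ in one of the two MDPs.

Reaching $J^\star$ therefore requires some further information. Resets provide it, and Section~\ref{sec:conv} lets us make them exponentially rare at polynomial cost.

\subsection{Barrier policy gradient with resets}

\begin{algorithm}[H]
\caption{Barrier policy gradient with resets}\label{alg:multi}
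\begin{algorithmic}
\STATE \textbf{Input:} $\epsilon\in(0,1)$. Set $\delta=\epsilon p^n/(8n)$, and let $\mu$ be uniform on $\cS$.
\STATE Choose $\theta_0=0$, or $\theta_0=\theta_{\rm bal}$ computed in $M_{\delta,\mu}$
\STATE Run Algorithm~\ref{alg:bpg} on $M_{\delta,\mu}$ until $\lambda_t\le\epsilon/(4mn)$
\STATE \textbf{Output:} $\sigma(s)\in\argmax_a\Adv^{\theta_t}_r(s,a)$, with the advantage taken in $M_{\delta,\mu}$
\end{algorithmic}
\end{algorithm}

The greedy step is needed because, in the example above, a policy that leaves $s_0$ with tiny probability does well with resets and badly without them. For deterministic policies the two criteria are uniformly close.

\begin{lemma}\label{lem:laurent}
In a multichain MDP, every deterministic policy $\sigma$ satisfies $\|U^\sigma_\delta-J^\sigma\|_\infty\le2\delta np^{-n}$.
\end{lemma}

\begin{theorem}[Multichain MDPs]\label{thm:multi}
In every multichain MDP, the output of Algorithm~\ref{alg:multi} satisfies $J^\sigma(s)\ge J^\star(s)-\epsilon$ for all $s\in\cS$. The number of gradient evaluations is
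\begin{align*}
&\mathcal O\big(m^2n^2\log(1/p)+m^2n\log(m/\epsilon)\big)&&\text{if }\theta_0=0,\\
&\mathcal O\big(m^2n^2\log m+m^{3/2}n\log(1/\epsilon)\big)&&\text{if }\theta_0=\theta_{\rm bal}.
\end{align*}
\end{theorem}

\begin{corollary}[Exact optimality]\label{cor:exact}
Let $P$ and $r$ be rational, with total encoding length $L$. From the uniform policy, Algorithm~\ref{alg:multi} with a suitable $\epsilon=2^{-\mathrm{poly}(L)}$ returns an optimal policy after $\mathrm{poly}(L)$ gradient evaluations.
\end{corollary}
\begin{proof}
The gain of a deterministic policy is obtained by solving linear systems for its stationary distributions and absorption probabilities. By Cramer's rule it has encoding length $\mathrm{poly}(L)$. Two distinct such gains therefore differ by at least $2^{-\mathrm{poly}(L)}$. Choose $\epsilon$ below this separation, and note that $\log(1/p)\le L$.
\end{proof}

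\section{Conclusion}

Softmax policy gradient with an annealed visitation barrier solves every finite average-reward MDP in polynomially many steps. Slow mixing, long horizons, and poor initial coverage affect only the length of an initial phase, and only logarithmically. A balanced initial policy removes even that dependence. We have not optimized the exponents or the constants. It remains open what the best universal rate is, and whether the method has a comparably efficient on-policy stochastic version, since gradients of the barrier are hard to estimate at rarely visited states.

\appendix

\section{Preliminaries}

\begin{fact}[Markov chain tree theorem \cite{fw,anantharam}]\label{fact:tree}
For a nonnegative matrix $W$ on $\cS\times\cS$, the vector $v=\tau(W)$ solves
\[
v_s\sum_{t\ne s}W(s,t)=\sum_{t\ne s}v_tW(t,s)\qquad\text{for all }s\in\cS .
\]
If the graph of $W$ is strongly connected, then $\tau(W)>0$ and every solution is a multiple of $\tau(W)$.
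\end{fact}

\begin{fact}[Performance difference and policy gradient \cite{sutton}]\label{fact:pg}
In a communicating MDP, for every fixed $f\in\real^m$ and every $x'\in\cX$,
\[
\ip{x'}{\Adv^\theta_f}=\ip{f}{x'}-\ip{f}{x^\theta},\qquad
\nabla_\theta\ip{f}{x^\theta}=x^\theta\Adv^\theta_f .
\]
Moreover, $\sum_a\pi_\theta(a\mid s)\Adv^\theta_f(s,a)=0$ for every $s$.
\end{fact}

The first identity holds because flow conservation cancels the terms in $V$. The second is the classical policy gradient theorem in softmax coordinates.

\section{Omitted proofs in Section~\ref{sec:tree}}

\subsection{Proof of Lemma~\ref{lem:gibbs}}
\begin{proof}
Let $y=e^\theta$ and $W_y(s,t)=\sum_ay(s,a)P(t\mid s,a)$. By Fact~\ref{fact:tree}, the positive vector $y(s,a)\tau_s(W_y)$ satisfies the flow conservation equations of $\cX$. At each state it is proportional to $\pi_\theta(\cdot\mid s)$. The stationary distribution of $\pi_\theta$ is unique, so
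\begin{equation}\label{eq:xtau}
x^\theta(s,a)=\frac{y(s,a)\,\tau_s(W_y)}{\sum_{s',a'}y(s',a')\,\tau_{s'}(W_y)} .
\end{equation}
The polynomial $\tau_s(W)$ is linear in each row $t\ne s$ and does not involve row $s$. Expanding each row over actions gives
\[
y(s,a)\,\tau_s(W_y)=\sum_{\sigma:\ \sigma(s)=a}\tau_s(P^\sigma)\prod_ty(t,\sigma(t)).
\]
Policies outside $\Sigma$ contribute zero. For $\sigma\in\Sigma$, Fact~\ref{fact:tree} gives $\tau_s(P^\sigma)\,1\{\sigma(s)=a\}=w_\sigma x^\sigma(s,a)$. Substituting in \eqref{eq:xtau} proves the lemma.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:deriv}}
\begin{proof}
Let $Z(\sigma)=\sum_su(s,\sigma(s))$. Its values lie in an interval of length $\omega$. Hence $|Z-\expec Z|\le\omega$ and $\Var Z\le\omega^2/4$ under any distribution on $\Sigma$. Since $\nu_{\theta+\xi u}\propto\nu_\theta e^{\xi Z}$, differentiation gives, with moments under $\nu_{\theta+\xi u}$,
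\[
\varphi'=\expec[f\,(Z-\expec Z)],\qquad
\varphi''=\expec\big[f\,\big((Z-\expec Z)^2-\Var Z\big)\big]=\expec\big[(f-\varphi)(Z-\expec Z)^2\big].
\]
The first two bounds follow because $f\ge0$. If $f\le1$, then $|f-\varphi|\le1$, so $|\varphi''|\le\Var Z\le\omega^2/4$. Finally,
\[
\log\varphi(\xi)=\log\sum_\sigma\nu_\theta(\sigma)f(\sigma)e^{\xi Z(\sigma)}-\log\sum_\sigma\nu_\theta(\sigma)e^{\xi Z(\sigma)} .
\]
Its second derivative is a difference of two variances of $Z$, each in $[0,\omega^2/4]$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:smooth}}
\begin{proof}
Let $J_\delta(\theta)$ be the gain of $\pi_\theta$ in the communicating MDP $M_{\delta,\mu}$. Apply Lemma~\ref{lem:deriv} there with $f(\sigma)=J^\sigma$. The second derivative of $J_\delta$ along $u$ is at most $\omega(u)^2/4\le(n/2)\|u\|_2^2$ in absolute value. Thus both functions $(n/4)\|\theta\|_2^2\pm J_\delta(\theta)$ are convex.

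By \eqref{eq:reset}, $J_\delta(\theta)$ is an Abel mean of the expected rewards, so it tends to the Ces\`aro mean $\ip{\mu}{J^{\pi_\theta}}$ as $\delta\to0$. Convexity passes to pointwise limits. A function $g$ for which both $(\ell/2)\|\cdot\|_2^2\pm g$ are convex has an $\ell$-Lipschitz gradient, and here $\ell=n/2$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:grad}}
\begin{proof}
By the chain rule, $\nabla F_\lambda(\theta)$ is the gradient of $\ip{f}{x^\theta}/\lambda$ with $f=r+\lambda/x$ held fixed. Fact~\ref{fact:pg} gives the first formula, and the second is the definition of $z$. For $x'\in\cX$, Fact~\ref{fact:pg} also gives
\[
\ip{x'}{z}=\ip{x'}{\lambda/x}-\ip{f}{x'}+\ip{f}{x}=-\ip{r}{x'}+J(\theta)+m\lambda.\qedhere
\]
\end{proof}

\section{Omitted proofs in Section~\ref{sec:conv}}

\subsection{Proof of Lemma~\ref{lem:ascent}}
\begin{proof}
Write $F_\lambda=J^\star/\lambda-\gap/\lambda+\sum_j\log x_j$. Apply Lemma~\ref{lem:deriv} to $f(\sigma)=J^\star-J^\sigma$ and to each $f(\sigma)=x^\sigma_j$. At every point and along every direction $u$,
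\begin{equation}\label{eq:Fder}
|F_\lambda'|\le\omega(u)\Big(m+\frac{\gap}{\lambda}\Big),\qquad
|F_\lambda''|\le\omega(u)^2\Big(\frac m4+\frac{\gap}{\lambda}\Big).
\end{equation}
The first bound and $\gap(\theta)\le2m\lambda$ give $\|\nabla F_\lambda(\theta)\|_2\le3m\sqrt{2n}$. The hypotheses on $G$ give $\|G-\nabla F_\lambda(\theta)\|_2\le\|G\|_2/4$. Hence
\[
\|G\|_2\le4m\sqrt{2n},\qquad\ip{\nabla F_\lambda(\theta)}{G}\ge\tfrac34\|G\|_2^2 .
\]
Take $u=\eta G$, so that $\omega(u)\le8mn\eta=0.8$. Since $|\gap'|\le\omega(u)\gap$, the gap is at most $e^{0.8}\cdot2m\lambda\le4.5m\lambda$ on the segment from $\theta$ to $\theta+u$. On this segment, \eqref{eq:Fder} gives
\[
|F_\lambda''|\le2n\|u\|_2^2\cdot4.75m\le\|u\|_2^2/\eta .
\]
Taylor's theorem now yields
\[
F_\lambda(\theta+u)-F_\lambda(\theta)\ge\tfrac34\eta\|G\|_2^2-\tfrac12\eta\|G\|_2^2\ge\eta/100.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:anneal}}
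\begin{proof}
Let $x=x^\theta$, let $z$ be given by Lemma~\ref{lem:grad} at $(\theta,\lambda)$, and put $c=J(\theta)+m\lambda$. The gradient bound gives $z>0$, and Theorem~\ref{thm:stat} gives $c\ge J^\star$. For any $\theta'$, define the positive vector $a(\theta')=x^{\theta'}z/\lambda'$. By Lemma~\ref{lem:grad},
\begin{equation}\label{eq:Ja}
J(\theta')=c-\lambda'\sum_ja_j(\theta').
\end{equation}
Let $\psi(a)=a-1-\log a\ge0$. Since $\log x^{\theta'}_j=\log a_j(\theta')+\log(\lambda'/z_j)$, equation \eqref{eq:Ja} gives
\begin{equation}\label{eq:Fpsi}
F_{\lambda'}(\theta')=C-\sum_j\psi(a_j(\theta')),
\end{equation}
where $C$ does not depend on $\theta'$.

At $\theta'=\theta$ we have $a(\theta)=(1+\beta)(\one-\nabla F_\lambda(\theta))$. Therefore
\[
\|a(\theta)-\one\|_2\le\beta\sqrt m+(1+\beta)/4<1/2 .
\]
Since $\psi(a)\le(a-1)^2$ for $a\ge1/2$, we get $\sum_j\psi(a_j(\theta))\le1/4$. With \eqref{eq:Fpsi} and $\psi\ge0$, this proves the first claim.

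If $F_{\lambda'}(\theta')\ge F_{\lambda'}(\theta)$, then also $\sum_j\psi(a_j(\theta'))\le1/4$. The tangent inequality $\log a\le a/2-1+\log2$ gives $a\le2\psi(a)+2\log2$. Thus
\[
\sum_ja_j(\theta')\le1/2+2m\log2\le2m .
\]
By \eqref{eq:Ja} and $c\ge J^\star$, we conclude that $\gap(\theta')\le2m\lambda'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}
Before the first annealing step, $\lambda_t=1$ and $\gap(\theta_t)\le1\le2m\lambda_t$. By Lemma~\ref{lem:ascent}, each ascent step raises $F_1$ by at least $\eta/100$. Since $\sup F_1-F_1(\theta_0)\le1+\Gamma(\theta_0)$, there are at most $t_0$ such steps.

Suppose that an annealing step occurs at $\theta$ and changes $\lambda$ to $\lambda'$. Then $\|\nabla F_\lambda(\theta)\|_2\le1/5+1/20=1/4$, so Lemma~\ref{lem:anneal} applies. We claim that every iterate $\theta_t$ until the next annealing step has $F_{\lambda'}(\theta_t)\ge F_{\lambda'}(\theta)$. This holds at $\theta$ itself. If it holds at $\theta_t$, then Lemma~\ref{lem:anneal} gives $\gap(\theta_t)\le2m\lambda'$, and Lemma~\ref{lem:ascent} shows that an ascent step raises $F_{\lambda'}$ by at least $\eta/100$. The claim follows by induction, and so does the bound $\gap(\theta_t)\le2m\lambda_t$. The total increase of $F_{\lambda'}$ is at most $1/4$, so at most $25/\eta=250mn$ ascent steps precede the next annealing step.

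If $k$ of the first $t$ steps are annealing steps, then $t\le t_0+k(250mn+1)\le t_0+251mnk$. Also, $\log(1+\beta)\ge\beta/(1+\beta)\ge1/(9\sqrt m)$. Hence
\[
\lambda_t=(1+\beta)^{-k}\le\exp\Big(-\frac{k}{9\sqrt m}\Big)\le\exp\Big(-\frac{t-t_0}{2300\,m^{3/2}n}\Big),
\]
where the last inequality is trivial for $t\le t_0$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:unif}}
\begin{proof}
Write $x^0$ for the visitation measure of the uniform policy.

(i) Some state has stationary probability at least $1/n$. Every other state is reached from it by a path of at most $n-1$ transitions, each of probability at least $p/|\cA|$. Thus $x^0_j\ge m^{-1}(p/|\cA|)^{n-1}\ge(p/m)^n$, while $x^\theta_j\le1$.

(ii) We may take $n$ and $m$ to be the sizes of $M_{\delta,\mu}$, since the bound increases with them. For a stochastic matrix each $\tau_s$ is at most $1$, so $w_\sigma\le n$. Choose $s$ with $\mu(s)\ge1/n$. The star directed toward $s$ shows that $w_\sigma\ge(\delta/n)^{n-1}$ for every $\sigma$. Therefore
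\[
\nu_0(\sigma)\ge\frac{(\delta/n)^{n-1}}{n|\cA|^n}\ge(\delta/m)^n .
\]
By Lemma~\ref{lem:gibbs}, $x^\theta_j\le\max_\sigma x^\sigma_j\le(m/\delta)^nx^0_j$.

(iii) Every state has stationary probability at least $\delta/n$, so $x^0_j\ge\delta/m$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bal}}

The map $\cB$ is continuous, monotone, and positively homogeneous, and $\cB(y)\le y$. Hence $\cB^k(\one)$ decreases to a balanced vector $y^\star$, and every balanced $y\le\one$ satisfies $y\le y^\star$. The main step is to show that this limit is reached in $n$ rounds. We first recall the max-algebra form of the tree theorem \cite{fw,gursoy}, with its short proof.

\begin{lemma}\label{lem:scale}
Consider a strongly connected directed multigraph, possibly with loops, with a rate $q_e>0$ on each arc. There is a positive function $\phi$ on the nodes such that, for the weights $\phi(\mathrm{tail}(e))\,q_e$, every arc lies on a cycle on which its weight is smallest.
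\end{lemma}
\begin{proof}
Let $\phi(s)$ be the largest product of rates over spanning trees directed toward $s$. A loop is itself a cycle. For any other arc $e$ with tail $s$, add $e$ to a tree attaining $\phi(s)$. This creates one cycle, which contains $e$. Removing an arc $e'$ of this cycle, with tail $s'$, leaves a spanning tree directed toward $s'$. Hence $\phi(s')q_{e'}\ge\phi(s)q_e$.
\end{proof}

Applied to the graph of the MDP, the lemma gives a positive balanced vector $y(s,a)=\phi(s)$, which we may scale to be at most $\one$. Thus $y^\star>0$.

\begin{lemma}\label{lem:rounds}
$\cB^n(\one)=y^\star$.
\end{lemma}
\begin{proof}
Let $y=\cB^k(\one)$ and $y'=\cB(y)$, so that $y^\star\le y'\le y$. Let $D$ be the set of states $s$ with $y(s,\cdot)=y^\star(s,\cdot)$, and define $D'\supseteq D$ in the same way from $y'$. It suffices to show that $D'\ne D$ whenever $D\ne\cS$.

Suppose that $D'=D\ne\cS$. For every $s\notin D$, choose a pair $j(s)$ at $s$ with $y'_{j(s)}>y^\star_{j(s)}$. By the definition of $\cB$, each edge $(j(s),t)$ has a return path from $t$ to $s$ whose $y$-weights are all at least $y'_{j(s)}P(t\mid j(s))$. Cut this path at its first state $\hat t$ outside $D$, and call the initial part the \emph{continuation} of the edge. It is empty if $t\notin D$. The edges of a continuation start in $D$, so their $y$-weights equal their $y^\star$-weights.

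Form an auxiliary multigraph on $\cS\setminus D$, with an arc from $s$ to $\hat t$ of rate $P(t\mid j(s))$ for each edge $(j(s),t)$. Let $C$ be a strongly connected component that no arc leaves. Take $\phi$ on $C$ from Lemma~\ref{lem:scale}, scaled so that
\[
\max_{s\in C}\ \phi(s)/y'_{j(s)}=1 .
\]
Define $\tilde y$ from $y^\star$ by raising the coordinate $j(s)$ to $\max\{y^\star_{j(s)},\phi(s)\}$ for each $s\in C$. Then $y^\star\le\tilde y\le\one$, and $\tilde y\ne y^\star$ by the choice of scale.

We claim that $\tilde y$ is balanced, which contradicts the maximality of $y^\star$. An edge of an unchanged pair keeps its return path, since weights have only increased. Now consider an edge $(j(s),t)$ of a raised pair. Its weight is $c=\phi(s)P(t\mid j(s))$, and its auxiliary arc lies on a cycle of arcs with weights at least $c$. Replace each arc of this cycle by the corresponding edge $(j(s'),t')$ followed by its continuation. That edge has $\tilde y$-weight at least $\phi(s')P(t'\mid j(s'))\ge c$. The edges of its continuation have $\tilde y$-weight at least
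\[
y'_{j(s')}P(t'\mid j(s'))\ge\phi(s')P(t'\mid j(s'))\ge c .
\]
We obtain a closed walk through $(j(s),t)$ with all weights at least $c$, and hence the required return path.
\end{proof}

We now prove Theorem~\ref{thm:bal}.

\begin{proof}
Let $M=mn$, which bounds the number of edges.

\emph{Every visitation measure is at most $M^ny^\star$.} Let $x=x^\theta$, and consider an edge $(j,t)$ of $x$-weight $c>0$. Let $R$ be the set of states reachable from $t$ by edges of weight at least $c/M$. If $s_j\notin R$, the flow into $R$ is at least $c$ and the flow out of $R$ is less than $c$, contradicting flow conservation. Hence $b_x(t,s_j)\ge c/M$, and $\cB(x)\ge x/M$. Monotonicity, homogeneity, and Lemma~\ref{lem:rounds} give
\[
y^\star=\cB^n(\one)\ge\cB^n(x)\ge x/M^n .
\]

\emph{The balanced policy has visitation measure at least $y^\star/M^n$.} Let $c_e$ be the $y^\star$-weight of edge $e$, and choose a simple cycle $C_e$ through $e$ on which $c_e$ is the smallest weight. The weights $c'=\sum_ec_e\one_{C_e}$ satisfy $c\le c'\le Mc$, and inflow equals outflow at every state.

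Sum the weights of parallel edges to view $c$ and $c'$ as matrices. The constant vector solves the equations of Fact~\ref{fact:tree} for $c'$, so $\tau_s(c')$ does not depend on $s$. Each tree has $n-1$ edges, and therefore, for all $s,s'$,
\[
\tau_s(c)\le\tau_s(c')=\tau_{s'}(c')\le M^{n-1}\tau_{s'}(c).
\]
Since $\sum_jy^\star_j\le m$, equation \eqref{eq:xtau} gives $x^{\theta_{\rm bal}}\ge y^\star/(mM^{n-1})\ge y^\star/M^n$.

Together these bounds give $x^\theta\le M^{2n}x^{\theta_{\rm bal}}$. Thus $\Gamma(\theta_{\rm bal})\le2mn\log M\le4mn\log m$, and Theorem~\ref{thm:main} gives the number of steps.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:npg}}
\begin{proof}
The states are a hub, a gate, and two corridors $u_1,\dots,u_k$ and $v_1,\dots,v_k$.
\begin{itemize}
\item At the hub, action 1 goes to the gate with reward $1$, and action 2 goes to $u_1$ with reward $1/2$.
\item At the gate, action 1 goes to the hub with reward $1$, and action 2 goes to $v_1$ with reward $0$.
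\item In a corridor, action 1 advances one state, reaching the hub from the last state. Action 2 goes to the first state of that corridor. All rewards are $1/2$ in the $u$-corridor and $0$ in the $v$-corridor.
\end{itemize}
This MDP is communicating, and $J^\star=1$.

Fix a positive policy with gain $J$, and let $q$ be its probability of action 1 at the hub. Let $L_a$ and $R_a$ be the expected length and total reward of an excursion from the hub that starts with action $a$. Then $R_1\le2$, $R_2=L_2/2$, and $L_2\ge k+1\ge4$. Moreover,
\[
J=\frac{qR_1+(1-q)R_2}{qL_1+(1-q)L_2},\qquad\Adv_r(\mathrm{hub},a)=R_a-JL_a .
\]
The advantages at the hub average to zero, so the difference between those of actions 1 and 2 is
\[
\Delta=\frac{R_1-JL_1}{1-q}.
\]
If $q\le1/2$, then $\Delta\le4$. In the same case, the expected reward per excursion is at most $2q+(1-q)L_2/2\le(1-q)L_2$. The expected length exceeds the expected reward by at least $(1-q)L_2/2$. Hence $q\le1/2$ implies $J\le2/3$.

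Under the uniform policy, crossing a corridor takes $N=2^{k+1}-2$ steps in expectation. Thus $L_1=2+N/2$, $R_1=3/2$, and $L_2=1+N$. This gives
\[
J=\frac{2+N/2}{3+3N/2}\ge\frac13,\qquad\Delta_0\le\frac{5-N}{3}=\frac{7-2^{k+1}}{3}.
\]
Step $i$ adds $\eta_i\Delta_i$ to the logit difference at the hub. Let $1\le t\le2^k/6$, and suppose that $q\le1/2$ at all earlier iterates. The logit difference at iterate $t$ is then at most
\[
\eta_0\Big(\frac{7-2^{k+1}}{3}+4(t-1)\Big)<0 .
\]
By induction, $q\le1/2$, and hence $J\le2/3$, for all $t\le2^k/6$.
\end{proof}

\section{Omitted proofs in Section~\ref{sec:multi}}

\subsection{Proof of Lemma~\ref{lem:laurent}}
\begin{proof}
Write $P,r,J,V$ for $P^\sigma,r^\sigma,J^\sigma,V^\sigma$. Choose one state in each recurrent class, and let $T\ge0$ be the hitting time of the chosen set. From every state, this set is reached within $n-1$ steps with probability at least $p^{n-1}$. Hence $\expec_sT\le np^{-n}$.

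The function $g(s)=\expec_sV(s_T)$ is constant on each recurrent class. It satisfies $Pg=g$, by this constancy at the chosen states and by first-step analysis at the others. Therefore $h=V-g$ satisfies $r=J+(I-P)h$. Optional stopping gives
\[
h(s)=\expec_s\sum_{i<T}\big(r(s_i)-J(s_i)\big),
\]
so $\|h\|_\infty\le np^{-n}$.

Let $K=\delta(I-(1-\delta)P)^{-1}$. This is a stochastic matrix, and $KJ=J$ because $PJ=J$. Writing $I-P=(I-(1-\delta)P)-\delta P$, we obtain
\[
U^\sigma_\delta=Kr=J+\delta h-\delta KPh .
\]
The last two terms have total norm at most $2\delta\|h\|_\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:multi}}
\begin{proof}
The reset MDP is communicating and has state set $\cS$. At termination, Theorem~\ref{thm:main} and \eqref{eq:reset} give
\[
\ip{\mu}{U^\star_\delta-U^{\pi_{\theta_t}}_\delta}\le2m\lambda_t\le\frac{\epsilon}{2n}.
\]
The advantages at each state average to zero under $\pi_{\theta_t}$, so $\Adv^{\theta_t}_r(s,\sigma(s))\ge0$ for all $s$. Apply Fact~\ref{fact:pg} in $M_{\delta,\mu}$ with $x'=x^\sigma$. It shows that $\ip{\mu}{U^\sigma_\delta}\ge\ip{\mu}{U^{\pi_{\theta_t}}_\delta}$. Since $U^\star_\delta-U^\sigma_\delta\ge0$ and $\mu$ is uniform, we get $U^\star_\delta(s)-U^\sigma_\delta(s)\le\epsilon/2$ for every $s$.

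Let $\sigma^\star$ be a deterministic optimal policy of the original MDP. With $\delta=\epsilon p^n/(8n)$, the bound in Lemma~\ref{lem:laurent} equals $\epsilon/4$. Hence, for every $s$,
\[
J^\star(s)\le U^{\sigma^\star}_\delta(s)+\frac\epsilon4\le U^\star_\delta(s)+\frac\epsilon4\le U^\sigma_\delta(s)+\frac{3\epsilon}4\le J^\sigma(s)+\epsilon .
\]

By Theorem~\ref{thm:main}, the algorithm stops within
\[
1000\,mn\,(1+\Gamma(\theta_0))+2300\,m^{3/2}n\log(4mn/\epsilon)+1
\]
steps. For $\theta_0=0$, Lemma~\ref{lem:unif}(iii) gives
\[
\Gamma(\theta_0)\le m\log(m/\delta)=mn\log(1/p)+m\log(8mn/\epsilon).
\]
For $\theta_0=\theta_{\rm bal}$, Theorem~\ref{thm:bal} gives $\Gamma(\theta_0)\le4mn\log m$, independently of $\delta$. Substituting these two bounds gives the stated numbers of gradient evaluations.
\end{proof}

\end{document}
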